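\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{A non-perturbative bound on the massless vector bosons in the non-abelian Higgs mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\Pf}{\noindent{\bf Proof.\,\,}}
\newcommand{\F}{{\cal F}}
\newcommand{\V}{{\cal V}}
\newcommand{\Lc}{{\cal L}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\hl}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\xb}{{\bf x}}
\newcommand{\pb}{{\bf p}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\maketitle

\begin{abstract}
For a Yang--Mills theory in the local BRST gauge, with global gauge group broken to $H$, we prove that the number of physical massless vector bosons coupled to the gauge field exceeds $\dim H$ by at most the number of additional massless antighosts. The bound is sharp and uses neither perturbation theory nor asymptotic fields. In the Landau gauge, under further assumptions on the massless spectrum, we also bound the vector boson mass matrix in terms of the order parameters.
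\end{abstract}

\newpage
\section{Introduction}

The Higgs mechanism \cite{EBH}, on which the electroweak sector of the standard model rests, makes two predictions for a theory whose global gauge group $G$ is broken to a subgroup $H$. No Goldstone boson is observed, and at most $\dim H$ vector bosons remain massless \cite{Kibble}. Both are usually read off from the quadratic part of the Lagrangian. One would like to know whether, like the Goldstone theorem, they follow from general principles.

For the first prediction this is the case. De Palma and Strocchi \cite{DS} proved that in the local BRST gauge the Goldstone modes are unphysical, for any gauge group and any local order parameter. Their theorem gives no information on the vector bosons. The later account \cite{S22} has the second prediction only for $U(1)$, and Borsboom and De Haro \cite{BH} point out that they know of no proof in the non-abelian case.

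Let us review what is known about the vector bosons.

\noindent 1. {\em Abelian theories}. Morchio and Strocchi \cite{MS} showed, in the Coulomb gauge, that the breaking of $U(1)$ excludes a $\delta(k^2)$ in the two-point function of the field strength. Their proof uses the explicit form of the Coulomb charged fields, which is not available for a non-abelian group. In local gauges, the link between unbroken generators and massless particles is discussed in Refs.~\cite{FP,S77}. The abelian sum rule which relates the inverse moment of the vector spectral function to the order parameter goes back to Nakanishi \cite{N}.

\noindent 2. {\em Lattice theories}. Mass generation has been proved for specific Higgs models in suitable regions of the parameters \cite{OS}, and in Gaussian scaling limits \cite{lat}. There is also a gauge invariant account of the phenomenon \cite{FMS}. These results do not derive the spectrum from the mere existence of an order parameter.

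\noindent 3. {\em The Kugo--Ojima formalism}. Assuming that asymptotic fields exist and are complete, Kugo and Ojima \cite{KO} analysed the Higgs--Kibble model and proved a converse statement: if the vector bosons are massive and a certain matrix $1+u$ is non-singular, the Noether charge is ill defined (see also Ref.~\cite{KTU}). In the presence of a massless vector pole, Kugo \cite{Kugo} removes the massless mode from the Noether current by adding a multiple of the divergence of the field strength, taking both to contain the same asymptotic field. This observation is the closest precursor of our first theorem. In the same framework, Comitini \cite{Com} has recently expressed the coupling of the colour current to the unphysical Goldstone boson in terms of $1+u$ and of the gluon propagator at zero momentum, given that the gluon is massive. That relation is close to our second theorem. As stressed in Ref.~\cite{DS}, however, asymptotic fields are not under control in local gauges.

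The second prediction cannot follow from the assumptions of Ref.~\cite{DS} alone. Those assumptions apply to the $SU(2)$ factor of the electroweak group taken by itself. This factor is completely broken, and yet its gauge field creates the photon. A correct general statement must therefore involve some further quantity.

In this note we show that this quantity is the number of massless antighosts. Adding to the setting of Ref.~\cite{DS} the positivity of the BRST cohomology, we prove that
\begin{equation}
N\le \dim H+(\nu-n_0). \label{intro}
\end{equation}
Here $N$ counts the physical massless vector bosons coupled to the gauge field, $\nu$ is the multiplicity of the massless antighost states, and $n_0\le\dim G$ is the number of BRST exact gauge currents which have a sharp massless part. The gauge parameter and the local order parameter are arbitrary, and infraparticle behaviour is allowed. If there are no additional massless antighosts, that is if $\nu\le n_0$, one gets Kibble's count $N\le\dim H$. Free field models show that the bound is sharp and that its last term cannot be dropped.

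The reason for Eq.~(\ref{intro}) is that Goldstone modes and massless vector bosons each require a massless antighost, and locality prevents them from sharing one. In Section 3 we use the same positivity to obtain an exact counterpart of the tree level mass formula.

\section{Massless vector bosons in Yang--Mills gauge theories}

We use the BRST gauge with the conventions of Ref.~\cite{DS} and arbitrary gauge parameter $\xi$. The fields $A^a_\mu$, $F^a_{\mu\nu}$, $B^a$, $c^a$, $\bar c^a$ are the gauge potential, the field strength, the Nakanishi--Lautrup field and the ghosts, with $a=1,\dots,n=\dim G$. For $\theta$ in the Lie algebra $\gl$ we write $\theta\cdot X=\theta_aX^a$.

The field algebra $\F$ is generated by finite-component covariant fields, elementary or composite, smeared with test functions of compact support. It is local, and its correlation functions are tempered, Poincar\'e invariant and obey the spectral condition. The BRST charge $Q_B$ is Hermitian, nilpotent and Poincar\'e invariant. It annihilates the vacuum $\Psi_0$ and raises the ghost number by one. The only equation of motion needed in this section is \cite{Oj}
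\begin{equation}
J^a_\mu=\partial^\nu F^a_{\mu\nu}+\Lc^a_\mu,\qquad \Lc^a_\mu=\{Q_B,(D_\mu\bar c)^a\}, \label{maxwell}
\end{equation}
where the $J^a_\mu$ are the conserved Hermitian currents which generate $G$.

For a conserved current $j_\mu$ and $F\in\F$, put
\begin{equation}
C(j,F)=i\lim_{R\to\infty}\int d^4x\,f(|\xb|/R)\,\alpha(x_0)\,\la[\,j_0(x),F\,]\ra , \label{charge}
\end{equation}
where $f,\alpha\in{\cal D}({\bf R})$, $f=1$ on $[0,1]$ and $\int\alpha=1$. By locality, the limit is reached at finite $R$, does not depend on $\alpha$, and vanishes if $j$ is the divergence of an antisymmetric tensor field. Hence
\begin{equation}
\la\delta_\theta F\ra=C(\theta\cdot J,F)=C(\theta\cdot\Lc,F). \label{order}
\end{equation}
The Lie algebra $\hl$ of $H$ consists of those $\theta$ for which this vanishes for all $F\in\F$.

One-particle states need not belong to $\F\Psi_0$. We therefore fix a space $\V\supset\F\Psi_0$, for instance an invariant domain in a Hilbert--Krein closure, with the following properties. The indefinite inner product extends to a non-degenerate one on $\V$. The ghost grading, $Q_B$ and the Poincar\'e transformations extend to $\V$, and the spectral condition holds there. The space $\V$ is stable under the functions $\chi(P)$ of the momentum, for $\chi$ smooth with polynomially bounded derivatives. For every field $X$, the vector $X(x)\Psi_0$ is a weakly tempered distribution with values in $\V$.

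A vector $\Psi$ is called {\em physical} if it has ghost number zero and $Q_B\Psi=0$. It is called {\em null} if in addition $\la\Psi,\Psi\ra=0$. A vector is {\em massless} if $P^2\Psi=0$. We assume the usual condition for the probabilistic interpretation of the BRST quantization \cite{KO}, in the following form.

\medskip
\noindent{\bf (P)} {\em Physical vectors satisfy $\la\Psi,\Psi\ra\ge0$. A massless null vector, whose momentum support is compact and does not contain the origin, has the form $Q_B\Phi$ with $\Phi$ massless and of ghost number $-1$.}
\medskip

\noindent By the Schwarz inequality, null vectors are orthogonal to all physical vectors.

We write $\doteq$ for the equality of two distributions up to a polynomial, that is, for the equality of their Fourier transforms at $p\ne0$. We also put
$$
d\mu(p)=\frac{d^3p}{(2\pi)^3\,2p_0},\quad p_0=|\pb|,\qquad D^+(x)=\int d\mu(p)\,e^{-ipx}.
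$$
For $p\neq 0$, a Lorentz covariant tensor distribution supported in the closed forward cone is a finite sum of tensors built from $p_\mu$, $g_{\mu\nu}$ and $\epsilon_{\mu\nu\rho\sigma}$, multiplied by distributions of the form $\vartheta(p_0)\rho(p^2)$ \cite{BLOT}. This will be used without further comment.

We now define the quantities in Eq.~(\ref{intro}).

\medskip
\noindent{\em Massless parts}. Fix a real $h\in{\cal D}({\bf R})$ equal to $1$ near the origin, and put $E_\eps=h(P^2/\eps)$. A field $X$ {\em has a massless part} if the limit
\begin{equation}
X^\circ(f)=\lim_{\eps\to0}E_\eps X(f)\Psi_0
\end{equation}
exists weakly in $\V$ for every Schwartz function $f$. The massless part is {\em sharp} if $P^2X^\circ(f)=0$. By the Banach--Steinhaus theorem, $X^\circ$ is a covariant tempered distribution, with momentum support on the light cone. Since $E_\eps X^\circ=X^\circ$, any two massless parts satisfy
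\begin{equation}
\la X^\circ(f),Y^\circ(g)\ra=\la X^\circ(f),Y(g)\Psi_0\ra=\lim_{\eps\to0}\la X(f)\Psi_0,E_\eps Y(g)\Psi_0\ra . \label{pair}
\end{equation}
In this section no field is assumed to have a massless part. We denote by $\gl_0$ the space of those $\theta\in\gl$ for which $\theta\cdot\Lc_\mu$ has a sharp one (possibly zero), and put $n_0=\dim\gl_0$.

\medskip
\noindent{\em Vector bosons}. By a {\em physical massless vector boson} we mean a sharp and physical massless part $W^\circ_{\mu\nu}$ of a Hermitian antisymmetric tensor field of ghost number zero. The field $W_{\mu\nu}$ may be a combination of the curls $\partial_\mu A^a_\nu-\partial_\nu A^a_\mu$, or of the $F^a_{\mu\nu}$, or any composite field. By covariance,
\begin{equation}
\la W^\circ_{\mu\nu}(x),A^a_\rho(y)\Psi_0\ra\doteq\big[\,q^a(g_{\nu\rho}\partial_\mu-g_{\mu\rho}\partial_\nu)+q'^a\epsilon_{\mu\nu\rho\sigma}\partial^\sigma\big]D^+(x-y). \label{coupling}
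\end{equation}
Let $N$ be the dimension of the span of all the coupling vectors $q(W)$. This span contains the vectors $q'(W)$, as one sees by passing to the dual tensor. Thus there are $n-N$ independent combinations of the $A^a_\mu$ for which (\ref{coupling}) vanishes for every $W$.

\medskip
\noindent{\em Antighosts}. If $\Phi$ is massless, $\Psi\in\V$ and $U(x)=e^{iPx}$, then
$$
\la U(x)\Phi,\Psi\ra\doteq\int d\mu(p)\,e^{-ipx}\,(\Phi|\Psi)(p),
$$
where $(\Phi|\Psi)$ is a distribution on the light cone without its tip. The multiplicity $\nu$ is the supremum of the integers $k$ with the following property. There are massless vectors $\Phi_1,\dots,\Phi_k$ of ghost number $-1$, and $\Psi_1,\dots,\Psi_k\in\V$, such that the matrix $(\Phi_i|\Psi_j)(p)$ is continuous and invertible on some open subset of the cone. If the massless antighost states are described by wave functions with $m$ components, this matrix factors through ${\bf C}^m$, so that $\nu\le m$.

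\medskip
In the standard picture \cite{KO} there is one massless scalar antighost for each generator and the currents $\Lc^a_\mu$ have sharp massless parts, so that $\nu=n_0=n$. A massless ghost bound state would increase $\nu$. We say that there are {\em no additional massless antighosts} if $\nu\le n_0$.

\begin{Theorem}[Higgs mechanism for the vector bosons]\label{count}
In the BRST gauge of a Yang--Mills theory satisfying {\rm (P)}, let the {\bf global gauge group $G$ be broken to $H$} by the vacuum expectations of arbitrary elements of $\F$. Then
\begin{equation}
N+\dim\big(\gl_0/(\gl_0\cap\hl)\big)\le\nu , \label{main}
\end{equation}
and therefore $N\le\dim H+(\nu-n_0)$.

In particular, if there are no additional massless antighosts, at least $\dim G/H$ independent components of the gauge field couple to no physical massless vector boson. If moreover $H$ is discrete, this holds for all components ({\bf absence of massless gauge bosons}).
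\end{Theorem}

\Pf We show first that vector bosons and Goldstone modes both give rise to massless null vectors. We then show that the two kinds behave differently at zero momentum, and finally we count them.

\smallskip
\noindent 1. {\em Null vectors}. This step rests on the classical restriction which positivity puts on covariant massless fields \cite{WS}. It does not require sharpness.

Let $V^\circ_\mu$ be a physical massless part of a vector field. By (P) and the Bochner--Schwartz theorem, the Fourier transform of its two-point function is a positive matrix-valued measure. It is covariant and supported on the light cone. For $p\ne0$ its density with respect to $d\mu$ is therefore $\kappa g_{\mu\nu}+z\,p_\mu p_\nu$, with constants $\kappa$ and $z$. The vector $p^\mu$ has zero length for this positive form, so it lies in its kernel. This gives $\kappa=0$, that is
\begin{equation}
\la V^\circ_\mu(x),V^\circ_\nu(y)\ra\doteq-z\,\partial_\mu\partial_\nu D^+(x-y),\qquad z\ge0. \label{vector}
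\end{equation}

Now let $W^\circ_{\mu\nu}$ be a physical massless part of an antisymmetric tensor field, and take $V^\circ_\mu=\partial^\nu W^\circ_{\mu\nu}$. The joint two-point function of $W^\circ$ and $V^\circ$ again has a positive density. Its mixed block has the form
$$
\beta\,(g_{\nu\rho}p_\mu-g_{\mu\rho}p_\nu)+\beta'\epsilon_{\mu\nu\rho\sigma}p^\sigma .
$$
Let $e$ be a real spacelike vector with $e\cdot p=0$. By Eq.~(\ref{vector}), $e$ has zero length in the block of $V^\circ$, so the mixed block vanishes on contraction with $e^\rho$. The tensor $p\wedge e$ and its dual are linearly independent, whence $\beta=\beta'=0$. Taking the divergence of the mixed block, we find that the measure of $V^\circ$ vanishes for $p\ne0$. It has no atom at $p=0$, because it is the measure of $W^\circ$ multiplied by two powers of $p$. Thus
\begin{equation}
\partial^\nu W^\circ_{\mu\nu}\ \mbox{ is null.} \label{null}
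\end{equation}

For $\theta\in\gl_0$, the massless part $(\theta\cdot\Lc_\mu)^\circ$ is null as well. Indeed, it is a weak limit of vectors in the range of $Q_B$, so it is orthogonal to $\ker Q_B$. In particular it is orthogonal to the range of $Q_B$, hence it belongs to $\ker Q_B$, and hence it is orthogonal to itself.

\smallskip
\noindent 2. {\em The limit of zero momentum}. Let $j_\mu$ be a conserved Hermitian current of ghost number zero with a sharp massless part. For $F\in\F$, define the form factor $a_{j,F}$ by
$$
\la j^\circ_0(x),F\Psi_0\ra\doteq\int d\mu(p)\,e^{-ipx}a_{j,F}(p).
$$
Suppose that $F$ is invariant under the rotations by $\pi$ about the three coordinate axes. We claim that $a_{j,F}$ is smooth for $p\ne0$ and that
\begin{equation}
\lim_{p\to0}\ i\,a_{j,F}(p)/p_0=C(j,F). \label{soft}
\end{equation}
The method is that of the general proofs of the Goldstone theorem \cite{KRS}.

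The commutator $u_\mu(x)=\la[\,j_\mu(x),F\,]\ra$ vanishes in a region $|\xb|>|x_0|+d$, and its Fourier transform is supported in $p^2\ge0$. By the Jost--Lehmann--Dyson representation \cite{JLD}, a tempered distribution with these two properties is a superposition, tempered in $m^2\ge0$, of solutions of the Klein--Gordon equation of mass $m$ with Cauchy data in $|\xb|\le d$. No positivity is involved here. It follows that $k(-\Box)u_\mu$ vanishes in the same region, for every smooth function $k$ which is bounded together with its derivatives.

We apply this with $k(t)=h(t/\eps)$ and with $k(t)=(h(t/\eps)-1)/t$, and call the results $u^\eps_\mu$ and $u'_\mu$. Both are conserved, and
$$
u_\mu-u^\eps_\mu=\Box u'_\mu=\partial^\nu(\partial_\nu u'_\mu-\partial_\mu u'_\nu).
$$
By the support property of $u'$, the right hand side does not contribute to the integral in Eq.~(\ref{charge}) once $R$ exceeds a value independent of $\eps$. So $u^\eps$ and $u$ have the same charge. Letting $\eps\to0$ at fixed $R$, we see that the same is true of the limit
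$$
u^\circ_\mu(x)=\la j^\circ_\mu(x),F\Psi_0\ra-\la F^*\Psi_0,j^\circ_\mu(x)\ra .
$$

The distribution $u^\circ_\mu$ is conserved, solves the wave equation and has Cauchy data of compact support. Its spatial Fourier transform $\hat u_\mu(x_0,\pb)$ is therefore smooth. Extracting the positive frequency part and using current conservation, we get
$$
\frac{a_{j,F}(p)}{p_0}=\hat u_0(0,\pb)+\frac{i}{p_0}\,\partial_0\hat u_0(0,\pb)=\hat u_0(0,\pb)-\sum_{l=1}^3\frac{p^l}{p_0}\,\hat u_l(0,\pb).
$$
The three-vector $\hat u_l(0,{\bf 0})$ is invariant under the three rotations, so it vanishes. Since $i\hat u_0(0,{\bf 0})=C(j,F)$, Eq.~(\ref{soft}) follows.

We also need the form factor of the gauge field. Covariance, sharpness and the conservation of $j$ give
$$
\la j^\circ_\mu(x),A^a_\rho(y)\Psi_0\ra\doteq\lambda^a(j)\,\partial_\mu\partial_\rho D^+(x-y)
$$
with constants $\lambda^a(j)$. Hence, if $g\in{\cal D}({\bf R}^4)$ and $\int g=1$, the form factor of $A^a_0(g)$ is smooth for $p\neq0$ and
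\begin{equation}
\lim_{p\to0}\ -a_{j,A^a_0(g)}(p)/p_0^2=\lambda^a(j). \label{softA}
\end{equation}
For $j_\mu=\partial^\nu W_{\mu\nu}$, Eq.~(\ref{coupling}) and locality give
\begin{equation}
\lambda(j)=q(W),\qquad C(j,F)=0\quad\mbox{for all }F\in\F. \label{photon}
\end{equation}

\smallskip
\noindent 3. {\em Counting}. Let $\theta_1,\dots,\theta_r$ be a basis of a complement of $\gl_0\cap\hl$ in $\gl_0$. The functionals $F\mapsto\la\delta_{\theta_i}F\ra$ are real and linearly independent on the Hermitian elements of $\F$. So there are $F_1,\dots,F_r\in\F$ with $\la\delta_{\theta_i}F_k\ra=\delta_{ik}$. Averaging over the group of four rotations used above does not change these numbers, and we may take the $F_k$ invariant.

Choose physical massless vector bosons $W_1,\dots,W_N$ with independent couplings, and vectors $\eta_1,\dots,\eta_N\in{\bf C}^n$ with $\eta_k\cdot q(W_l)=\delta_{kl}$. For $i\le r$ and $l\le N$, put
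$$
j_{i,\mu}=\theta_i\cdot\Lc_\mu,\qquad j_{r+l,\mu}=\partial^\nu W_{l,\mu\nu},\qquad F_{r+l}=\eta_l\cdot A_0(g).
$$
Consider the square matrix $a_{j_i,F_k}(p)$ of order $r+N$. Multiply its first $r$ columns by $i/p_0$ and the others by $-1/p_0^2$. By Eqs.~(\ref{order}) and (\ref{soft})--(\ref{photon}), the result tends to
$$
\begin{pmatrix}{\bf 1}_r&*\\0&{\bf 1}_N\end{pmatrix}
$$
as $p\to0$. The matrix $a_{j_i,F_k}(p)$ is therefore invertible near some point $p_*\ne0$ of the cone.

Let $\varphi$ be a test function whose Fourier transform equals $1$ near $p_*$ and has compact support not containing the origin. By the first step, the vectors $j^\circ_{i,0}(\varphi)$ are null, and they are massless. By (P), $j^\circ_{i,0}(\varphi)=Q_B\Phi_i$, with $\Phi_i$ massless and of ghost number $-1$. Near $p_*$ we have
$$
(\Phi_i\,|\,Q_BF_k\Psi_0)(p)=a_{j_i,F_k}(p),
$$
so that $\nu\ge r+N$. This is Eq.~(\ref{main}). The remaining statements follow from $r\ge n_0-\dim H$. \hfill$\blacksquare$

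\medskip
If all the currents $\Lc^a_\mu$ have sharp massless parts, Eq.~(\ref{main}) takes the simple form
\begin{equation}
N+\dim G/H\le\nu. \label{simple}
\end{equation}

The bound cannot be improved. Consider $n$ abelian gauge fields and $r\le n$ scalar fields $\phi_i$ in the Landau gauge, with the quadratic Lagrangian
\begin{equation}
-\tfrac14F^a_{\mu\nu}F^{a\,\mu\nu}+\tfrac12\sum_i(\partial_\mu\phi_i+M_{ai}A^a_\mu)^2, \label{model}
\end{equation}
where $M$ is a real matrix of rank $r$. Orthogonal changes of basis turn this into $n-r$ free Maxwell fields and $r$ free Stueckelberg fields. Take for $\V$ the finite particle vectors with smooth, rapidly decreasing wave functions. There (P) is the quartet mechanism for free fields \cite{KO}. The massless antighost states are the one-particle states of the $\bar c^a$, and $\Lc^a_\mu=\partial_\mu B^a$, so that $\nu=n_0=n$. Since $\delta^a\phi_i=M_{ai}$, one has $\dim H=n-r=N$, and equality holds in Eq.~(\ref{simple}).

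The same model shows that the term $\nu-n_0$ is needed. Take two gauge fields and one scalar, with both entries of $M$ different from zero, and let $G$ be the first factor only. All the assumptions of the Theorem hold and $H$ is trivial, but $A^1_\mu$ creates the photon. Here $N=1$, $\nu=2$ and $n_0=1$, and the bound is again attained. The additional antighost is elementary in this example, but the general assumptions do not distinguish it from a bound state.

If the full gauge group is abelian, the condition $\nu\le n_0$ can be verified in the interacting theory. The field $B^a$ is then free and massless, so that $n_0=n$, and the ghosts are free and decouple. Suppose that $\V$ lies in the tensor product of the ghost Fock space with a Hilbert space for the other fields, in which only the multiples of the vacuum have momentum support on a single light ray. A sum of forward momenta is lightlike only if they all lie on one light ray. For two or more ghosts this is a set of measure zero, and for one antighost it leaves only the vacuum in the other factor. Hence $\nu=n$, and $N\le\dim H$.

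As a last remark, the second half of (P) enters only at the end of the proof. Without it, Eq.~(\ref{main}) holds with $\nu$ replaced by the multiplicity of the massless null vectors.

\section{The vector boson masses in the Landau gauge}

With more information on the massless spectrum, one can locate the massless directions in the Lie algebra and estimate the masses in the others. We take $\xi=0$, so that $\partial^\mu A^a_\mu=0$. We use the fact that $B^a\Psi_0$ is a non-zero multiple of $Q_B\bar c^a\Psi_0$, together with the exact Ward identity \cite{KO}
\begin{equation}
\la B^a(x)A^b_\mu(y)\ra=\delta^{ab}\partial_\mu D^+(x-y). \label{ward}
\end{equation}

The order parameters are now finitely many Hermitian scalar fields $\phi_i$ of ghost number zero, elementary or composite. We put $v_{ai}=\la\delta^a\phi_i\ra$. The two-point functions have the representations
\begin{align}
\la A^a_\mu(x)A^b_\nu(y)\ra&\doteq-\int dm^2\,\big[\rho^{ab}(m^2)g_{\mu\nu}+\sigma^{ab}(m^2)\partial_\mu\partial_\nu\big]\Delta^+(x-y;m^2),\\
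\la\phi_i(x)\phi_j(y)\ra&\doteq\int dm^2\,\tau_{ij}(m^2)\,\Delta^+(x-y;m^2),
\end{align}
and transversality gives $\rho=m^2\sigma$. By Hermiticity and locality, these weights are real symmetric matrices, and the weights of $\la B^a\phi_i\ra$ are real. We make three further assumptions.

\medskip
\noindent{\bf (E)} {\em The massless ghosts are elementary: a vector of ghost number one with momentum support on the light cone is massless, and it vanishes if it is orthogonal to all the vectors $\bar c^a(f)\Psi_0$.}

\smallskip
\noindent{\bf (R)} {\em The fields $A^a_\mu$ and $\phi_i$ have massless parts, not necessarily sharp.}

\smallskip
\noindent{\bf (C)} {\em On $m^2>0$ the weight $\rho$ is a signed measure, with $\rho/m^2$ absolutely integrable at infinity. The equal time commutators of $A^a_0$ with $A^b_l$, $l=1,2,3$, and with $\phi_i$ have zero vacuum expectation.}
\medskip

\noindent Condition (C) expresses the fact that the variable conjugate to $A^a_0$ is $B^a$. Condition (R) allows the $\delta'(k^2)$ singularity which a photon produces in this gauge. It implies that $h(m^2/\eps)\rho$, $h(m^2/\eps)\sigma$ and $h(m^2/\eps)\tau$ converge to distributions $\rho^\circ$, $\sigma^\circ$ and $\tau^\circ$ supported at $m^2=0$. All three conditions hold in the models (\ref{model}), with or without photons, when $G$ is the full gauge group.

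\begin{Theorem}[Mass formula]\label{mass}
Assume the first half of {\rm (P)}, together with {\rm (E)}, {\rm (R)} and {\rm (C)}. Then $\rho^\circ=Z\,\delta(m^2)$ with $Z\ge0$, and $\tau^\circ=Z_\phi\,\delta(m^2)$. There are matrices $M$ and $K$ such that
\begin{align}
\la B^a(x)\Psi_0,\phi^\circ_i(y)\ra&\doteq M_{ai}D^+(x-y), \label{defM}\\
\la\Lc^a_\mu(x)\Psi_0,A^{b\,\circ}_\nu(y)\ra&\doteq K_{ab}\,\partial_\mu\partial_\nu D^+(x-y), \label{defK}
\end{align}
and the following statements hold.

\noindent {\rm i)} One has $KM=v$ and $ZM=0$, so that $\rank Z\le n-\rank v$ ({\bf no massless transverse pole in the broken directions}).

\noindent {\rm ii)} The inverse moment of the massive spectrum,
$$
\Lambda=\lim_{\eps\to0}\int dm^2\,\big(1-h(m^2/\eps)\big)\,\frac{\rho(m^2)}{m^2},
$$
exists and satisfies the matrix inequality
\begin{equation}
M^T\Lambda M\le Z_\phi . \label{bound}
\end{equation}
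Equality holds if there is no physical massless scalar particle.
\end{Theorem}

\Pf By (E), a massless part $X^\circ$ of ghost number zero is physical as soon as it is orthogonal to all the vectors $B^a(f)\Psi_0$, because $Q_BX^\circ$ is then orthogonal to all the $\bar c^a(f)\Psi_0$. By Eq.~(\ref{ward}), this applies to the curl of $A^{a\,\circ}_\mu$ and to $\Box A^{a\,\circ}_\mu$.

Contract the curl with a constant real antisymmetric tensor $t^{\mu\nu}$, and put $e^\nu=p_\mu t^{\mu\nu}$. By Eq.~(\ref{pair}), the resulting two-point function is, in momentum space, a positive multiple of $-e^2\rho^\circ(p^2)$. Near any given point $p\neq0$ of the cone, $t$ can be chosen so that $-e^2>0$. Positivity then shows that $\rho^\circ$ is a positive measure, so that $\rho^\circ=Z\delta(m^2)$ with $Z\ge0$.

The vectors $\Lc^a_\mu(f)\Psi_0$ are orthogonal to physical vectors. Hence the left hand side of Eq.~(\ref{defK}) has zero curl in $y$ and solves the wave equation. The first property removes its $g_{\mu\nu}$ term, and the second makes the coefficient of $p_\mu p_\nu$ a multiple of $\delta(p^2)$. This proves Eq.~(\ref{defK}).

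By (E), $Q_B\phi_i^\circ$ is massless. The left hand side of Eq.~(\ref{defM}) is thus a Lorentz invariant positive frequency solution of the wave equation. The only invariant polynomial solutions are the constants, so it equals $M_{ai}D^+$ plus a constant, with $M_{ai}$ real. Define the local fields
\begin{equation}
V_{i,\mu}=\partial_\mu\phi_i+M_{ai}A^a_\mu .
\end{equation}
By Eq.~(\ref{ward}), the two terms cancel in $\la B^a(x)\Psi_0,V^\circ_{i,\mu}(y)\ra$. Therefore $V^\circ_{i,\mu}$ is physical.

Covariance, current conservation and Eq.~(\ref{order}) give
$$
\la\Lc^a_\mu(x)\phi_i(y)\ra=v_{ai}\,\partial_\mu D^+(x-y).
$$
Consequently,
$$
0=\la\Lc^a_\mu(x)\Psi_0,V^\circ_{i,\nu}(y)\ra\doteq(KM-v)_{ai}\,\partial_\mu\partial_\nu D^+(x-y),
$$
and $KM=v$.

In the same way, transversality makes $\la A^a_\mu(x)\phi_i(y)\ra$ a multiple of $\partial_\mu D^+(x-y)$, and (C) makes this multiple zero. The two-point function of $V^\circ$ therefore has the weight
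$$
-g_{\mu\nu}\,M^TZM\,\delta(m^2)+p_\mu p_\nu\,(M^T\sigma^\circ M+\tau^\circ).
$$
Applying Eq.~(\ref{vector}) to all real combinations of the $V_i$, we obtain
\begin{equation}
M^TZM=0,\qquad M^T\sigma^\circ M+\tau^\circ=Y\delta(m^2),\quad Y\ge0. \label{Y}
\end{equation}
Since $Z\ge0$, the first equation gives $ZM=0$. Moreover $\rank M\ge\rank v$, because $KM=v$. This proves i).

For ii), the relation $m^2\sigma^\circ=Z\delta(m^2)$ gives $\sigma^\circ=-Z\delta'(m^2)+\Sigma\,\delta(m^2)$ for some matrix $\Sigma$. As $ZM=0$, Eq.~(\ref{Y}) shows that $\tau^\circ=Z_\phi\delta(m^2)$, with
\begin{equation}
M^T\Sigma M+Z_\phi=Y\ge0. \label{Sigma}
\end{equation}
For each $\eps$, the weight $\sigma$ is the sum of the compactly supported distribution $h(m^2/\eps)\sigma$ and of the finite measure $(1-h(m^2/\eps))\rho/m^2$. The equal time commutator of $A_0$ and $A_l$ thus has the expectation $i\partial_l\delta^3(\xb-{\bf y})\int dm^2\,\sigma$. By (C),
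$$
\int dm^2\,h(m^2/\eps)\,\sigma(m^2)+\int dm^2\,\big(1-h(m^2/\eps)\big)\frac{\rho(m^2)}{m^2}=0 .
$$
The first term tends to $\Sigma$. Hence $\Lambda$ exists and equals $-\Sigma$, and Eq.~(\ref{Sigma}) becomes Eq.~(\ref{bound}).

Finally, if $Y\ne0$, some combination of the physical $V^\circ_{i,\mu}$ has, for $p\neq0$, the two-point function of the gradient of a free massless scalar field. It then creates physical massless scalar states of positive norm. \hfill$\blacksquare$

\medskip
If $\eta\in\ker Z$, the massless part of the curl of $\eta\cdot A$ is null. This curl then has no matrix element between the vacuum and any physical massless state, whether or not that state is created by a local field. If $K$ is invertible and the columns of $v$ span the annihilator of $\hl$, statement i) says that the range of $Z$ lies in $K^T\hl$. The matrix $K$ plays the role of the Kugo--Ojima parameter $1+u$.

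To interpret ii), note that $\Lambda$ is the value at zero momentum of the transverse Euclidean propagator, with the pole $Z/k^2$ removed, whenever the integral converges absolutely. For free massive vector bosons it is the inverse of the squared mass matrix. Suppose that the $\phi_i$ break $G$ completely, and choose $n$ of them so that $v$ is invertible. Then $K$ and $M$ are invertible, $Z=0$, and
\begin{equation}
\Lambda\le K^T(v^{-1})^TZ_\phi\,v^{-1}K .
\end{equation}
If there are no physical massless scalars and $Z_\phi$ is invertible, this becomes
\begin{equation}
\Lambda^{-1}=K^{-1}\,v\,Z_\phi^{-1}\,v^T\,(K^{-1})^T .
\end{equation}
In particular, the transverse spectral function is then different from zero at positive masses. For $K={\bf 1}$ and $Z_\phi={\bf 1}$ the right hand side is the tree level squared mass matrix $vv^T$, the gauge couplings being included in $\delta^a$.

\section{Conclusions}

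The theorem of De Palma and Strocchi places the Goldstone modes of a broken gauge group among the unphysical states. We have shown that this has a consequence for the physical spectrum. A massless vector boson coupled to the gauge field needs an unphysical partner of the same kind, and locality makes this partner independent of the Goldstone modes. The resulting inequality holds for any gauge group, gauge parameter and local order parameter, and it is sharp. It gives the usual bound $N\le\dim H$ unless the ghost sector contains additional massless states. We have not excluded such states in any interacting non-abelian model, and the general assumptions alone cannot do so. Under the stronger assumptions of Section 3, the tree level mass formula survives as an exact relation for the inverse moment of the spectral function. This does not assert an isolated mass shell, which one should not expect for unstable vector bosons.

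\end{document}
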